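\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\ch}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large The Sharp Range for the Riesz Transform Characterization of Hardy Spaces Associated to Degenerate Elliptic Operators
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30; Secondary 47B06, 42B35, 35J70.
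\endgraf {\it Key words and phrases}. degenerate elliptic operator, Hardy space, Riesz transform, doubling dimension, Morrey estimate.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Let $n\ge2$, $w\in A_2(\rn)$, and let $L_w=-w^{-1}\dv(A\nabla)$ be a degenerate elliptic operator with complex coefficients. We prove that, for $p\in(\frac n{n+1},1]$, the Riesz transform characterizes the Hardy space $H^p_{L_w}(\rn)$ if and only if $p>\max\{\frac{D_w}{n+1},\rho(L_w)\}$. Here $D_w$ is the doubling dimension of $w$, and $\rho(L_w)$ measures the local growth of solutions of $L_w^*u=0$. For real coefficients, and for all coefficients when $n=2$, the condition reduces to $p>\frac{D_w}{n+1}$. For $w\equiv1$ we give a necessary and sufficient condition for every $p\in(0,1]$, and we show that the lower exponent of Hofmann--Mayboroda--McIntosh and Auscher--Egert is not always the true one.}
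\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Riesz transforms have been used to describe the Hardy spaces $H^p(\rn)$ since the beginning of the real-variable theory; see \cite{St93}. For a uniformly elliptic operator $L=-\dv(A\nabla)$ with complex coefficients, Hofmann, Mayboroda and McIntosh \cite{HMM11} proved that the adapted space $H^p_L(\rn)$, $p\le1$, is characterized by $\nabla L^{-1/2}$ when
\begin{equation}\label{hmm}
p>\frac{np_-(L)}{n+p_-(L)}.
\end{equation}
Here $p_-(L)$ is the infimum of those $q\ge1$ for which $e^{-tL}$ is uniformly bounded on $L^q(\rn)$. Auscher and Egert \cite{AE23} extended this to systems, with the same lower exponent, and applied it to boundary value problems. Versions for other function spaces are in \cite{Pr17,LYYY22}, and a weak type bound at $p=\frac n{n+1}$ is in \cite{CYY13}. These works give sufficient lower bounds for $p$. Our aim is to find the exact one, and to do so for degenerate operators.

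Let $n\ge2$ and $w\in A_2(\rn)$. Let $A$ be a measurable complex $n\times n$ matrix function such that, for some $0<\lambda\le\Lambda<\infty$, almost every $x$ and all $\xi,\zeta\in\mathbb C^n$,
\[
|A(x)\xi\cdot\bar\zeta|\le\Lambda w(x)|\xi||\zeta|,\qquad \Re\,(A(x)\xi\cdot\bar\xi)\ge\lambda w(x)|\xi|^2 .
\]
We write $(f,g):=\int_{\rn}f\bar g\,w\,dx$, $\|f\|_E:=\|f\|_{L^2(w,E)}$ and $\|f\|:=\|f\|_{\rn}$. Let $\ch$ and $\ch_0(B)$ be the closures of $C_c^\infty(\rn)$ and $C_c^\infty(B)$ for the norm $\|f\|+\|\nabla f\|$. The operator $L=L_w:=-w^{-1}\dv(A\nabla)$ is the operator in $L^2(w)$ associated with the form
\[
\fa(f,g):=\int_{\rn}A\nabla f\cdot\overline{\nabla g}\,dx,\qquad f,g\in\ch .
\]
The study of such equations goes back to \cite{FKS82}. By Cruz-Uribe and Rios \cite{CR15}, the domain of $L^{1/2}$ is $\ch$ and
\begin{equation}\label{kato}
\|L^{1/2}f\|\sim\|\nabla f\|.
\end{equation}
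So the Riesz transform $\nabla L^{-1/2}$ extends to $L^2(w)$, where it is bounded above and below. Analogues of \eqref{kato} in Lebesgue spaces can be found in \cite{YZ17,CMR18}.

For $h\in L^2(w)$, put
\[
S_Lh(x):=\left[\iint_{|x-y|<t}|t^2Le^{-t^2L}h(y)|^2\,\frac{w(y)\,dy\,dt}{w(B(x,t))\,t}\right]^{1/2}.
\]
Fix $\psi\in C_c^\infty(B(0,1))$ with integral $1$. The weighted Hardy space $H^p_w(\rn)$ has the quasi-norm $\|g\|_{H^p_w}:=\|\psi^*_\nabla g\|_{L^p(w)}$, where $\psi^*_\nabla g(x):=\sup_{|x-y|<t}|\psi_t*g(y)|$ and $\psi_t:=t^{-n}\psi(\cdot/t)$.

\begin{defn}[\cite{ZCJY15,YZ16}]
Let $p\in(0,1]$. The spaces $H^p_{L_w}(\rn)$ and $H^p_{L_w,\rm Riesz}(\rn)$ are the completions of the subspaces of $L^2(w)$ on which, respectively, $\|h\|_{H^p_L}:=\|S_Lh\|_{L^p(w)}$ and $\|\nabla L^{-1/2}h\|_{H^p_w}$ are finite. We say that they \emph{coincide} if these subspaces are equal and their quasi-norms are equivalent, that is, if for all $h\in L^2(w)$
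\begin{align}
\|\nabla L^{-1/2}h\|_{H^p_w}&\ls\|h\|_{H^p_L},\tag{$\mathrm R_p$}\\
\|h\|_{H^p_L}&\ls\|\nabla L^{-1/2}h\|_{H^p_w}.\tag{$\mathrm{RR}_p$}
\end{align}
\end{defn}

Zhang, Cao, Jiang and Yang \cite{ZCJY15} proved $(\mathrm R_p)$ for $w\in A_q(\rn)$ and $p>\frac{nq}{n+1}$. The work closest to ours is that of Yang and Zhang \cite{YZ16}. They assume that $n\ge3$, $w\in A_q(\rn)$, $w^{-1}\in A_{2-2/n}(\rn)$, and that $tLe^{-tL}$ satisfies weighted full $L^r$--$L^2$ off-diagonal estimates. They then obtain $(\mathrm{RR}_p)$ for
\begin{equation}\label{yz}
p>q\left(\frac1r+\frac{q-1}2+\frac1n\right)^{-1}.
\end{equation}
We make none of these additional assumptions. Our answer is expressed through two indices.

\begin{defn}
(i) The \emph{doubling dimension} $D_w$ is the infimum of those $s$ for which $w(\tau B)\le C\tau^sw(B)$ for all balls $B$ and all $\tau\ge1$.

(ii) A function $u\in\ch$ is a \emph{solution in the ball $B$} if $L^*u=0$ weakly there, that is, $\fa(f,u)=0$ for all $f\in\ch_0(B)$. Put
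\[
\kappa_p(B):=r_B\,[w(B)]^{\frac12-\frac1p},
\]
where $r_B$ is the radius of $B$. The \emph{growth index} $\rho(L_w)$ is the infimum of those $p\in(0,2]$ for which
\begin{equation}
\kappa_p(B)\|u\|_B\le C\kappa_p(B')\|u\|_{B'}\tag{$\mathrm G_p$}
\end{equation}
for all concentric balls $B\subset B'$ and all solutions $u$ in $B'$.
\end{defn}

Note that $(\mathrm G_2)$ is trivial, and that $n\le D_w\le nq$ when $w\in A_q(\rn)$. Our main result is the following.

\begin{thm}\label{main}
Let $w\in A_2(\rn)$, $p\in(0,1]$ and
\[
p_c:=\max\left\{\frac{D_w}{n+1},\ \rho(L_w)\right\}.
\]

{\rm(i)} If $p>p_c$, then $H^p_{L_w}(\rn)$ and $H^p_{L_w,\rm Riesz}(\rn)$ coincide.

{\rm(ii)} If $p\le p_c$ and the two spaces coincide, then $p_c=\frac n{n+1}$, and either $w$ is constant or $\int_{\rn}w(x)(1+|x|)^{-p(n+1)}dx<\infty$.

In particular, for $p\in(\frac n{n+1},1]$, the spaces coincide if and only if $p>p_c$.
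\end{thm}

\begin{cor}\label{cor1}
If $A$ is real, not necessarily symmetric, or if $n=2$, then $p_c=\frac{D_w}{n+1}$.
\end{cor}

\begin{cor}\label{cor2}
{\rm(i)} For every $A$, the spaces coincide whenever $\frac{D_w}{n+1}<p\le1$ and $p\ge\frac{2D_w}{D_w+4}$.

{\rm(ii)} Let $n\ge3$, $D\in[n,2n)$ and $w(x)=|x|^{D-n}$, so that $D_w=D$. For every $p\in(0,1]$ with $p<\frac{2D}{D+4}$ there is an $A$ for which the spaces do not coincide. In particular, for $w\equiv1$, the Riesz transform characterizes $H^1_L(\rn)$ for all $L$ if and only if $n\le4$.

{\rm(iii)} Let $n\ge4$ and $w\equiv1$. There is an $L$ with $p_c\le\frac{2n}{2n+1}<\frac{np_-(L)}{n+p_-(L)}$. If $n\ge7$, the last number can be taken larger than $1$.
\end{cor}

Thus \eqref{hmm} is not a necessary condition. For constant weights we can also settle the exponents $p\le\frac n{n+1}$. Write $\av u_B:=[w(B)]^{-1/2}\|u\|_B$.

\begin{thm}\label{small}
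Let $w\equiv1$, $p\in(0,\frac n{n+1}]$ and $\alpha:=\frac np-n-1$. Let $\mathcal P$ be the space of polynomials of degree at most $\alpha$.

{\rm(i)} If $\alpha<2$, the spaces coincide if and only if $L^*P=0$ for all $P\in\mathcal P$ and, for some $\ve>0$,
\begin{equation}\label{camp}
\inf_{P\in\mathcal P}\av{u-P}_B\le C\left(\frac{r_B}{r_{B'}}\right)^{\alpha+\ve}\av u_{B'}
\end{equation}
for all concentric balls $B\subset B'$ and all solutions $u$ in $B'$.

{\rm(ii)} If $\alpha\ge2$, the spaces coincide if and only if $L$ can be written with constant coefficients.
\end{thm}

\begin{rem}
(i) The estimate proved in \cite[Section 4]{YZ16} is a uniform bound on Hardy--Sobolev atoms. By Propositions \ref{suff} and \ref{nec} below, this bound is equivalent to $p>\rho(L_w)$. Hence Theorem \ref{main}(i) contains the range in which \eqref{yz} and $p>\frac{nq}{n+1}$ both hold. The gain can be large. For $w=|x_n|^a$, $a\in(-1,1)$, and real $A$, we obtain all $p\in(\frac{n+\max\{a,0\}}{n+1},1]$, whereas $\frac{nq}{n+1}<p\le1$ requires $a<\frac1n$.

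(ii) Theorem 1.4 of the arXiv version of \cite{YZ16} asserts coincidence in the whole range \eqref{yz}. Its proof quotes $(\mathrm R_p)$ from \cite{ZCJY15}, which needs $p>\frac{nq}{n+1}$, and some such restriction is necessary. Indeed, for $w=|x|^a$, $a\in(0,1)$, and $A=wI$, \cite[Corollary 1.6]{YZ16} allows all $p>\frac{n+a}{n+1+a/2}$. By Theorem \ref{main}(ii), coincidence fails for $p\le\frac{n+a}{n+1}$.

(iii) Theorems \ref{main} and \ref{small} decide every $p\in(0,1]$ with one exception, which we do not treat: $p\le p_c=\frac n{n+1}$ for a nonconstant weight with $\int w(x)(1+|x|)^{-p(n+1)}dx<\infty$.
\end{rem}

As in \cite{HMM11,YZ16}, the proof of sufficiency starts from an atomic decomposition of the type of Lou and Yang \cite{LY07}. We estimate the atoms by comparison with local solutions. This is the Morrey--Campanato method, which Auscher \cite{Au96} used for heat kernels. The main new part is necessity. We show that $(\mathrm{RR}_p)$ yields a summability condition along dyadic balls, which improves itself to geometric decay as in Datko's theorem \cite{Da70}. We also show that, if the spaces coincide, then $1/w$ is almost a solution on every ball above which $w$ grows too fast. A div--curl argument in the spirit of Murat and Tartar \cite{MT97} turns this into a real equation, whose solutions are bounded, and this limits the growth of $w$. The example for Corollary \ref{cor2}(ii) is a variant of Frehse's \cite{Fr08}; see \cite{HMM11,Ma10} for related counterexamples.

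Section \ref{s2} collects the tools. The two parts of Theorem \ref{main} are proved in Sections \ref{s3} and \ref{s4}, the corollaries in Section \ref{s5}, and Theorem \ref{small} in Section \ref{s6}.

Finally, we fix some notation. The relation $a\ls b$ means $a\le Cb$, with $C$ independent of the functions, balls and scales involved, and $a\sim b$ means $a\ls b\ls a$. Given $p$ and a ball $B=B(x_B,r_B)$, we write $\kappa:=\kappa_p$, $B_j:=2^jB$, $r_j:=2^jr_B$ and $\kappa_j:=\kappa(B_j)$. We put $Q^a_t:=(t^2L)^ae^{-t^2L}$ and $Q_t:=Q^1_t$. For $f\in\ch$ we put $[f]_p:=\|L^{1/2}f\|_{H^p_L}$.

\section{Preliminaries}\label{s2}

\subsection{Muckenhoupt weights}

We refer to \cite{St93,ST89} for the following facts. Both $w$ and $w^{-1}$ belong to $A_2(\rn)$ and satisfy a reverse H\"older inequality. We have $D_w<2n$ and, for some $\delta>0$ and all $\tau\ge1$,
\begin{equation}\label{dbl}
\tau^\delta w(B)\ls w(\tau B)\ls\tau^{2n}w(B),\qquad w(2B\setminus B)\sim w(B).
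\end{equation}
The Hardy--Littlewood maximal operator and the Littlewood--Paley $g$-functions are bounded on $L^2(w)$ and $L^2(w^{-1})$. For every Schwartz function $\Psi$, the maximal function $\Psi^*_\nabla g$ is bounded in $L^p(w)$ by $C\|g\|_{H^p_w}$. So is the Lusin area function of $g$ built on $\Psi$, if $\int\Psi=0$.

By \eqref{dbl}, for $p\in(0,1]$ we have $p>\rho(L)$ if and only if, for some $\ve\in(0,1]$,
\begin{equation}\label{gain}
\kappa(B)\|u\|_B\ls(r_B/r_{B'})^\ve\kappa(B')\|u\|_{B'}
\end{equation}
for all concentric $B\subset B'$ and all solutions $u$ in $B'$.

We use the weighted Poincar\'e and Sobolev inequalities of \cite{FKS82}. In particular, there is $q_0>2$ such that
\begin{equation}\label{sob}
\av f_B\le\left[\frac1{w(B)}\int_B|f|^{q_0}w\,dx\right]^{1/q_0}\ls r_B\av{\nabla f}_B,\qquad f\in\ch_0(B).
\end{equation}
By the $A_2$ condition, $\|f\|_{L^1(B)}\ls|B|\av f_B$. By mollification, a function with compact support in $B$ belongs to $\ch_0(B)$ as soon as it and its gradient lie in $L^2(w)$. If $A$ is real, solutions in $B$ satisfy $\sup_{B/2}|u|\ls\av u_B$, and positive entire solutions are constant \cite[Chapters 3 and 6]{HKM93}. The constant depends only on $n$, $\lambda$, $\Lambda$ and the $A_2$ constant $[w]_{A_2}$.

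For $s>0$, define
\[
\Sigma_s(B):=\sum_{j\ge0}2^{-js}\frac{w(B_j)}{w(B)}\in[1,\infty].
\]

\begin{lem}\label{datko}
{\rm(i)} If $a_0,\dots,a_J\ge0$, $K>1$ and $\sum_{j=i}^Ja_j\le Ka_i$ for all $i$, then $a_J\le K(1-\frac1K)^Ja_0$.

{\rm(ii)} $\sup_B\Sigma_s(B)<\infty$ if and only if $s>D_w$.
\end{lem}

\begin{proof}
The tails $t_i:=\sum_{j=i}^Ja_j$ satisfy $t_{i+1}=t_i-a_i\le(1-\frac1K)t_i$, which gives (i). In (ii), the ``if'' part is clear. The ``only if'' part follows from (i) with $a_j=2^{-js}w(B_j)$.
\end{proof}

\subsection{Weighted off-diagonal estimates for $L_w$}

The operator $L$ is injective and maximal accretive. It has a bounded $H^\infty$ calculus on a sector $\{|\arg z|<\omega\}$ with $\omega<\pi/2$, and it satisfies quadratic estimates in $L^2(w)$; see \cite[Section 2]{YZ17}. Below, $\|m\|_\infty$ is the supremum of $|m|$ on this sector. Ellipticity gives the Caccioppoli inequality
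\begin{equation}\label{cacc}
\|\eta\nabla g\|^2\ls\|g\nabla\eta\|^2+|\fa(g,\eta^2g)|
\end{equation}
for $g\in\ch$ and bounded real Lipschitz $\eta$. It also holds with $\fa(\eta^2g,g)$ in the last term.

\begin{lem}\label{davies}
Let $k\ge0$ be an integer, and let $\phi$ be a real function with Lipschitz constant $\nu$. For $f\in L^2(w)$ and $t>0$,
\[
\|e^\phi Q^k_tf\|+t\|e^\phi\nabla Q^k_tf\|\le Ce^{C\nu^2t^2}\|e^\phi f\|.
\]
There is $\nu_0>0$ such that, if $\nu\le\nu_0$, then $\|e^\phi(I+L)^{-1}f\|+\|e^\phi\nabla(I+L)^{-1}f\|\ls\|e^\phi f\|$. The same estimates hold for $L^*$.
\end{lem}

\begin{proof}
For bounded smooth $\phi$, the bound on $e^\phi Q^k_tf$ is \cite[Lemma 2.5]{ZCJY15}. The gradient bound then follows from \eqref{cacc} with $\eta=e^\phi$. General $\phi$ are reached by mollification and truncation. For the resolvent, use $(I+L)^{-1}=\int_0^\infty e^{-s}e^{-sL}ds$.
\end{proof}

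Taking $\phi=\dist(\cdot,E)/t$, we obtain, for $f$ supported in $E$,
\begin{equation}\label{gaff}
\|Q^k_tf\|_{E'}+t\|\nabla Q^k_tf\|_{E'}\ls e^{-\dist(E,E')/t}\|f\|.
\end{equation}

\subsection{Weighted tent spaces}

For a function $F(y,t)=F_t(y)$ on $\rr^{n+1}_+$ and $K\ge1$, let
\[
\mathcal A_KF(x):=\left[\iint_{|x-y|<Kt}|F(y,t)|^2\frac{w(y)\,dy\,dt}{w(B(x,t))\,t}\right]^{1/2},\qquad\|F\|_{T^p}:=\|\mathcal A_1F\|_{L^p(w)}.
\]
Then $\|F\|_{T^2}^2\sim\int_0^\infty\|F_t\|^2\frac{dt}t$. From now on $p\in(0,1]$. By H\"older's inequality,
\begin{equation}\label{box}
\|\mathcal A_KF\|_{L^p(w)}\le C_K[w(B)]^{\frac1p-\frac12}\|F\|_{T^2}\quad\text{if $F$ is supported in }B\times(0,r_B].
\end{equation}
Such an $F$ is called a \emph{tent atom} if $\|F\|_{T^2}\le[w(B)]^{1/2-1/p}$. We quote two results from \cite[Sections 2 and 3]{YZ17}. The first is based on \cite{Ru07}, and the second extends \cite[Proposition 4.4]{HMM11}.

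\begin{lem}[\cite{Ru07,YZ17}]\label{tent}
Every $F\in T^p\cap T^2$ is a sum $\sum_k\lambda_kF^k$, convergent in $T^2$, where the $F^k$ are tent atoms and $\sum_k|\lambda_k|^p\ls\|F\|_{T^p}^p$.
\end{lem}

With \eqref{box}, this gives $\|\mathcal A_KF\|_{L^p(w)}\le C_K\|F\|_{T^p}$ for such $F$.

\begin{lem}[\cite{YZ17}]\label{calc}
Let $a>0$, and let $b$ be sufficiently large in terms of $n$ and $p$. If $m$ is bounded and holomorphic on the sector, $F\in T^p\cap T^2$ and $h=\int_0^\infty Q^b_sF_s\frac{ds}s$, then $\|Q^a_tm(L)h\|_{T^p}\ls\|m\|_\infty\|F\|_{T^p}$.
\end{lem}

Fix an integer $M\ge1+n/p$ such that every $b\ge M$ is admissible here. The Calder\'on formula $h=c\int_0^\infty Q_s^bQ_s^ah\frac{ds}s$ and the identity $t^{-1}Q_tf=Q^{1/2}_tL^{1/2}f$ give, for $f\in\ch$,
\begin{equation}\label{norm}
[f]_p\sim\|t^{-1}Q_tf\|_{T^p},\qquad[m(L)f]_p\ls\|m\|_\infty[f]_p .
\end{equation}
For $R>0$, let
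\[
m_R(z):=c_M\int_R^\infty(t^2z)^{M+1}e^{-2t^2z}\,\frac{dt}t,
\]
with $c_M$ chosen so that $m_R\to1$ as $R\to0$. Then $m_R(z)$ is a fixed polynomial in $R^2z$ multiplied by $e^{-2R^2z}$.

\begin{lem}\label{local}
Let $f\in\ch_0(B)$, $F_t:=t^{-1}Q_tf$ and $0<R\le r_B$. Then
\[
[f-m_R(L)f]_p\ls\|F\chi_{\{t<r_B\}}\|_{T^p}\ls[w(B)]^{\frac1p-\frac12}\|\nabla f\|.
\]
\end{lem}

\begin{proof}
Since $L^{1/2}(f-m_R(L)f)=c_M\int_0^RQ_t^{M+1/2}F_t\frac{dt}t$, the first inequality follows from Lemma \ref{calc}. On $B_2\times(0,r_B)$, use \eqref{box} and $\|F\|_{T^2}\ls\|\nabla f\|$. For $j\ge3$ and $t<r_B$, \eqref{gaff} and \eqref{sob} give
\[
\|F_t\|_{B_j\setminus B_{j-1}}\ls\frac{r_B}te^{-r_{j-2}/t}\|\nabla f\|\ls\frac t{r_B}e^{-2^{j-3}}\|\nabla f\|.
\]
Apply \eqref{box} on $B_j$ and sum the $p$-th powers.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{s3}

Let $N\ge0$ be an integer. A \emph{$(p,N)$-atom} on $B$ is a function $f\in\ch_0(B)$ with $\|\nabla f\|\le[w(B)]^{1/2-1/p}$ and $\int fx^\beta dx=0$ for $|\beta|<N$. For $N=0$ there is no moment condition. By \eqref{sob}, every atom satisfies $\|f\|\ls\kappa(B)$.

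\begin{lem}\label{grad}
If $f$ is a $(p,N)$-atom on $B$, then $\|\nabla f\|^p_{H^p_w}\ls\Sigma_{p(n+1+N)}(B)$.
\end{lem}

\begin{proof}
On $B_2$, use H\"older's inequality and the maximal theorem in $L^2(w)$. Let $x\in B_j\setminus B_{j-1}$, $j\ge3$, and $|x-y|<t$. Then $\psi_t*\nabla f(y)$ vanishes unless $t\ge r_{j-3}$. In that case Taylor's formula bounds it by
\[
Cr_B^Nt^{-n-1-N}\|f\|_{L^1}\ls2^{-j(n+1+N)}[w(B)]^{-1/p}.
\]
Integrating and summing over $j$ gives the claim.
\end{proof}

\begin{prop}\label{riesz}
If $p>\frac{D_w}{n+1}$, then $(\mathrm R_p)$ holds.
\end{prop}

\begin{proof}
Write $h=c\int_0^\infty Q_t^{M+1/2}Q_th\frac{dt}t$ and decompose $Q_th$ by Lemma \ref{tent}. This reduces the claim to $\|\nabla f\|_{H^p_w}\ls1$ for
\begin{equation}\label{mol}
f:=\int_0^{r_B}Q^M_tF_t\,dt,\qquad F\text{ a tent atom on }B,
\end{equation}
because $L^{1/2}f=\int_0^\infty Q_t^{M+1/2}F_t\frac{dt}t$. By \eqref{kato}, the quadratic estimates and \eqref{gaff},
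\begin{equation}\label{mol2}
r_B^{-1}\|f\|_{E_j}+\|\nabla f\|_{E_j}\ls e^{-c2^j}[w(B)]^{\frac12-\frac1p},
\end{equation}
where $E_0:=B$ and $E_j:=B_j\setminus B_{j-1}$ for $j\ge1$. Take a smooth partition of unity $\{\zeta_j\}$ adapted to these annuli. Then $\zeta_jf$ is $Ce^{-c'2^j}$ times a $(p,0)$-atom on $B_{j+1}$. Lemmas \ref{grad} and \ref{datko}(ii) finish the proof.
\end{proof}

The next lemma is a version, with vanishing moments, of the decomposition in \cite{LY07,YZ16}.

\begin{lem}\label{atoms}
{\rm(i)} If, for some $N$, $[f]_p\ls1$ for all $(p,N)$-atoms $f$, then $(\mathrm{RR}_p)$ holds. The converse is true whenever $p(n+1+N)>D_w$.

{\rm(ii)} $(\mathrm{RR}_p)$ implies $(\mathrm{RR}_{p_1})$ for all $p_1\in(p,1]$.
\end{lem}

\begin{proof}
(i) The converse follows from Lemmas \ref{grad} and \ref{datko}(ii). For the direct statement, take a real radial $\theta\in C_c^\infty(B(0,\frac12))$ whose moments of order at most $N$ vanish. Normalize it so that $\varphi:=\theta*\theta$ satisfies $\int_0^\infty t|\xi|^2\widehat\varphi(t\xi)^2dt=1$ for $\xi\neq0$. Let $G:=\nabla L^{-1/2}h\in H^p_w$ and $F_t:=t\dv(\varphi_t*G)$. Since
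\[
\sup_{y\in B(x,t)}|F_t(y)|^2\ls t^{-n}\int_{B(x,2t)}|t\dv(\theta_t*G)|^2dz,
\]
$\mathcal A_1F$ is dominated by a Lusin area function of $G$. Hence $\|F\|_{T^p}\ls\|G\|_{H^p_w}$ and $\|F\|_{T^2}\ls\|G\|$.

The operator $\Pi F:=-\int_0^\infty\nabla(\varphi_t*F_t)\,dt$ is bounded from $T^2$ to $L^2(w)$, by duality with a $g$-function on $L^2(w^{-1})$. The Fourier transform shows that $\Pi F=G$ when $G\in\nabla C_c^\infty(\rn)$. Our $G$ lies in the $L^2(w)$-closure of this space, so the identity persists.

Decompose $F=\sum_k\lambda_kF^k$ by Lemma \ref{tent}, and put $f_k:=-\int_0^\infty\varphi_t*F^k_t\,dt$. Then $\nabla f_k=\Pi F^k$, and $f_k$ is a bounded multiple of a $(p,N)$-atom on three times the ball of $F^k$. By \eqref{kato}, $h=\sum_k\lambda_kL^{1/2}f_k$ in $L^2(w)$. Therefore $\|h\|^p_{H^p_L}\le\sum_k|\lambda_k|^p[f_k]_p^p\ls\|G\|^p_{H^p_w}$.

(ii) Take $N$ large. If $f$ is a $(p_1,N)$-atom on $B$, then $\|S_LL^{1/2}f\|_{L^q(w)}\ls[w(B)]^{1/q-1/p_1}$ for $q=p$, by (i), and for $q=2$, by \eqref{kato}. H\"older's inequality gives this for $q=p_1$, and (i) applies again.
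\end{proof}

We now extend the growth estimate from solutions to general functions.

\begin{lem}\label{morrey}
Let $p>\rho(L)$, and let $\ve$ be as in \eqref{gain}. For every $u$ in the domain of $(L^*)^M$, every ball $B$ and every $J\ge0$,
\[
\kappa(B)\|u\|_B\ls2^{-J\ve}\kappa_J\sum_{k=0}^Mr_J^{2k}\|(L^*)^ku\|_{B_J}.
\]
\end{lem}

\begin{proof}
Let $v$ be in the domain of $L^*$. By the Lax--Milgram lemma and \eqref{sob}, there is $z_j\in\ch_0(B_j)$ such that $v-z_j$ is a solution in $B_j$ and $\|z_j\|\ls r_j^2\|L^*v\|_{B_j}$. For $0\le i\le J$, write
\begin{equation}\label{tele}
v=z_i+\sum_{j=i}^{J-1}(z_{j+1}-z_j)+(v-z_J).
\end{equation}
Here $z_{j+1}-z_j$ is a solution in $B_j$. With $\mu_j:=2^{-j\ve}\kappa_j$, \eqref{gain} therefore gives
\begin{equation}\label{step}
\mu_i\|v\|_{B_i}\ls\sum_{j=i}^J\mu_jr_j^2\|L^*v\|_{B_j}+\mu_J\|v\|_{B_J}.
\end{equation}
Put $X_k:=\sum_{j=0}^J\mu_jr_j^{2k}\|(L^*)^ku\|_{B_j}$, and let $Y_k$ be the term with $j=J$ in this sum. By \eqref{step}, $\mu_0\|u\|_B\ls X_1+Y_0$. For $1\le k<M$, apply \eqref{step} to $v=(L^*)^ku$, multiply by $r_i^{2k}$ and sum over $i$. Since $\sum_{i\le j}r_i^{2k}\ls r_j^{2k}$, we get $X_k\ls X_{k+1}+Y_k$. Finally, $\mu_jr_j^{2M}\ls2^{j-J}\mu_Jr_J^{2M}$ by \eqref{dbl} and the choice of $M$. Hence $X_M\ls Y_M$.
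\end{proof}

\begin{prop}\label{suff}
If $p>\rho(L)$, then $[f]_p\ls1$ for all $(p,0)$-atoms $f$.
\end{prop}

\begin{proof}
Let $f$ be an atom on $B$, let $k\ge1$ and $t\ge r_B$, and choose $J$ with $r_J\le t<2r_J$. Given $g\in L^2(w)$, put $u:=(Q_t^k)^*g$. By Lemmas \ref{morrey} and \ref{davies},
\[
|(Q^k_tf,g)|=|(f,u)|\ls\kappa(B)\|u\|_B\ls2^{-J\ve}\kappa_J\|e^{-|x-x_B|/t}g\|.
\]
By duality,
\begin{equation}\label{decay}
\|e^{|x-x_B|/t}Q^k_tf\|\ls(r_B/t)^\ve\kappa(B(x_B,t)),\qquad t\ge r_B.
\end{equation}
Let $F_t:=t^{-1}Q_tf$. Lemma \ref{local} controls $F$ for $t<r_B$. The rest of $\rr^{n+1}_+$ is the union of the sets
\[
\Omega_j:=\big(B_j\times[r_B,r_j)\big)\setminus\big(B_{j-1}\times[r_B,r_{j-1})\big),\qquad j\ge1 .
\]
If $(y,t)\in\Omega_j$, then $|y-x_B|\ge r_{j-1}$ or $t\ge r_{j-1}$. So \eqref{decay} and \eqref{dbl} give, for $r_B\le t<r_j$,
\[
\|(F\chi_{\Omega_j})_t\|\ls t^{-1}e^{-r_{j-1}/t}(r_B/t)^\ve\kappa(B(x_B,t))\ls\frac t{r_j}\,2^{-j\ve}[w(B_j)]^{\frac12-\frac1p}.
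\]
By \eqref{box}, $\|F\chi_{\Omega_j}\|_{T^p}\ls2^{-j\ve}$. Sum the $p$-th powers and use \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Proposition \ref{riesz} gives $(\mathrm R_p)$. Proposition \ref{suff} and Lemma \ref{atoms}(i) give $(\mathrm{RR}_p)$.
\end{proof}

\section{Proof of Theorem \ref{main}(ii)}\label{s4}

\subsection{Necessity of the growth condition}

\begin{lem}\label{pair}
Let $f$ be a $(p,0)$-atom on $B$ with $[f]_p\le C_0$. There are numbers $b_j\ge0$, $j\ge0$, with $\sum_jb_j^p\ls1+C_0^p$, such that
\[
|(f,u)|\le b_j\kappa_j\|u\|_{B_j}\quad\text{for every solution $u$ in $B_j$}.
\]
\end{lem}

\begin{proof}
We may assume that $x_B=0$. Put $f_s:=e^{-s^2L}f$, $F_t:=t^{-1}Q_tf$ and
\[
\gamma_j:=\|e^{|x|/r_j}f_{r_j}\|,\qquad a_j:=\gamma_j/\kappa_j .
\]
By Lemma \ref{davies}, $a_0\ls1$.

\emph{Step 1: $\sum_ja_j^p\ls1+C_0^p$.} Let $s\in(r_j,2r_j)$ and $K\ge1$. The semigroup law and Lemma \ref{davies} give
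\[
\|e^{|x|/r_j}f_s\|\ls\gamma_j,\qquad\gamma_{j+1}\ls\|e^{|x|/(2r_j)}f_s\|\ls e^{K/2}\|f_s\|_{KB_j}+e^{-K/2}\gamma_j .
\]
Let $\eta$ be a standard cut-off which equals $1$ on $KB_j$ and is supported in $2KB_j$. By \eqref{sob} and \eqref{cacc},
\[
\|\eta f_s\|^2\ls\|f_s\|^2_{\rn\setminus KB_j}+(Kr_j)^2\|\eta Lf_s\|\,\|\eta f_s\|.
\]
Hence $\|f_s\|_{KB_j}\ls e^{-K}\gamma_j+K^2\|Q_sf\|_{2KB_j}$. All the implicit constants so far are independent of $K$. Since $\kappa_j\sim\kappa_{j+1}$, we can fix $K$ so large that
\[
a_{j+1}\le\tfrac12a_j+C\kappa_j^{-1}\|Q_sf\|_{2KB_j},\qquad s\in(r_j,2r_j).
\]
For $x\in B_j$, the set $2KB_j\times(r_j,2r_j)$ lies in the cone of aperture $3K$ with vertex $x$. Averaging over $s$, we find that
\[
a_{j+1}\le\tfrac12a_j+Ce_j,\qquad e_j:=[w(B_j)]^{1/p}\inf_{B_j}\mathcal A_{3K}F .
\]
Since $w(B_j)\sim w(B_j\setminus B_{j-1})$, we have $\sum_je_j^p\ls\|\mathcal A_{3K}F\|^p_{L^p(w)}\ls C_0^p$ by \eqref{norm}. This proves Step 1.

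\emph{Step 2.} We can take $b_0=b_1=C$, because $\|f\|\ls\kappa_0$. Let $j\ge0$, and let $u$ be a solution in $B_{j+2}$. Let $\eta$ now equal $1$ on $B_j$ and be supported in $B_{j+1}$. Then
\[
(f,u)=(f,\eta u)=(f_{r_j},\eta u)+2\int_0^{r_j}\fa(f_s,\eta u)\,s\,ds .
\]
Since $\fa(\eta f_s,u)=0$,
\[
\fa(f_s,\eta u)=\int(A\nabla f_s\cdot\nabla\eta)\,\bar u\,dx-\int f_s\,A\nabla\eta\cdot\overline{\nabla u}\,dx .
\]
By \eqref{cacc}, $\|\nabla u\|_{B_{j+1}}\ls r_j^{-1}\|u\|_{B_{j+2}}$. Therefore
\[
|(f,u)|\ls\|u\|_{B_{j+2}}\Big[\gamma_j+\sup_{0<s\le r_j}\big(\|f_s\|_{\rn\setminus B_j}+s\|\nabla f_s\|_{\rn\setminus B_j}\big)\Big].
\]
We bound the expression under the supremum by Lemma \ref{davies}. For $s\le r_1$, with $\phi=|x|/r_0$, it is $\ls e^{-2^j}\kappa_0$. For $s\in[r_{i+1},r_{i+2}]$ and $0\le i\le j-2$, starting from $f_{r_i}$ with $\phi=|x|/r_i$, it is $\ls e^{-2^{j-i}}\gamma_i$. In view of \eqref{dbl}, we may take
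\[
b_{j+2}:=C\Big(2^{-j}+\sum_{i\le j}2^{i-j}a_i\Big).
\]
Step 1 gives the bound on $\sum_jb_j^p$.
\end{proof}

\begin{prop}\label{nec}
If $[f]_p\ls1$ for all $(p,0)$-atoms $f$, then $p>\rho(L)$.
\end{prop}

\begin{proof}
Let $u$ be a solution in $B_J$ with $\|u\|_B>0$, and put $y_j:=\kappa_j\|u\|_{B_j}$. Fix $i<J$, and let $\eta$ be a standard cut-off which equals $1$ on $B_i$ and is supported in $B_{i+1}$. By \eqref{cacc} with $\eta^2$ in place of $\eta$,
\[
\|\nabla(\eta^2u)\|\ls\|u\nabla(\eta^2)\|\ls r_i^{-1}\|\eta u\|.
\]
So, for a small fixed $c>0$, the function $f:=c\,\kappa_{i+1}\eta^2u/\|\eta u\|$ is a $(p,0)$-atom on $B_{i+1}$, and $(f,u)\gtrsim y_i$. Lemma \ref{pair} gives $y_i\ls b_{j-i-1}y_j$ for $i<j\le J$. Consequently
\[
\sum_{j=i}^Jy_j^{-p}\ls y_i^{-p},\qquad0\le i\le J.
\]
By Lemma \ref{datko}(i), $y_0\ls2^{-J\ve}y_J$, with $\ve>0$ independent of $u$, $B$ and $J$. This is \eqref{gain}.
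\end{proof}

\subsection{Necessity of the condition on the weight}

Throughout this subsection we assume that the spaces coincide for $p$. Thus
\begin{equation}\label{coin}
[f]_p\sim\|\nabla f\|_{H^p_w},\qquad f\in\ch .
\end{equation}
We write $\Sigma:=\Sigma_{p(n+1)}$. To \emph{normalize} a ball $B$ means to replace $w$ and $A$ by
\[
\frac{r_B^n}{w(B)}\,w(x_B+r_B\,\cdot)\qquad\text{and}\qquad\frac{r_B^n}{w(B)}\,A(x_B+r_B\,\cdot).
\]
Afterwards $B=B(0,1)$ and $w(B)=1$. This changes neither $\Sigma(B)$ nor the constants in \eqref{coin} and in the preceding estimates.

\begin{lem}\label{almost}
Let $B$ be normalized. There is $U\in\ch_0(2B)$ with $\|\nabla U\|\ls1$ such that, for all $f\in\ch_0(B)$,
\[
|\fa(f,U)|=\left|\int f\,(1-\bar Uw)\,dx\right|\ls[\Sigma(B)]^{-\frac1{n+p}}\|\nabla f\|.
\]
\end{lem}

\begin{proof}
Let $W:=I-(I+L)^{-1}=L(I+L)^{-1}$. Since $w^{-1}$ is doubling, $\int e^{-\nu_0|x|}w^{-1}dx\ls1$. By Lemma \ref{davies} with $\phi=-\nu_0|x|$, the functions $(I+L^*)^{-1}(w^{-1}\chi_{B(0,l)})$ and their gradients converge in $L^2(w,2B)$ as $l\to\infty$, with norms $\ls1$. Let $U$ be the limit, multiplied by a cut-off which equals $1$ on $B$. For $f\in\ch_0(B)$, Lemma \ref{davies} also shows that $(I+L)^{-1}f$ is integrable, and
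\[
\fa(f,U)=\int f\,dx-(f,U)=\int Wf\,dx .
\]
Assume that $\|\nabla f\|=1$, so that $\|f\|_{L^1}\ls1$. We have to estimate $\beta:=|\int Wf\,dx|$. Put
\[
\sigma_j:=2^{-jp(n+1)}w(B_j),\qquad S_J:=\sum_{j=0}^J\sigma_j .
\]
Fix $R\ge1$, and let $2^J\ge\max\{R,1/\nu_0\}$.

\emph{Step 1: an upper bound.} Choose $N$ with $p(n+1+N)>D_w$. Take $\theta\in C_c^\infty(B)$ with integral $1$ and vanishing moments of orders $1,\dots,N$. Put $f^j:=\theta_{2^j}*f$. Then $|\nabla f^j|\ls2^{-j(n+1)}$, and $f^j$ has the same moments as $f$ up to order $N$. Hence $f-f^0$ is a bounded multiple of a $(p,N)$-atom on $B_1$, and $\sigma_j^{-1/p}(f^j-f^{j+1})$ is a bounded multiple of a $(p,N)$-atom on $B_{j+2}$. By Lemma \ref{grad} and \eqref{coin}, $[f-f^J]_p^p\ls S_J$. Define
\[
g:=Wf-Wm_R(L)f^J=W\big(f-m_R(L)f\big)+Wm_R(L)(f-f^J).
\]
On the sector, $|z(1+z)^{-1}m_R(z)|\ls R^{-2}$. By \eqref{coin}, \eqref{norm} and Lemma \ref{local} on the ball $B(0,R)$,
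\begin{equation}\label{up}
\|\nabla g\|^p_{H^p_w}\ls[g]_p^p\ls R^{2n}+R^{-2p}S_J .
\end{equation}

\emph{Step 2: a lower bound.} Take $\Psi\in C_c^\infty(\rn)$ equal to $x_1$ on $B$. Put $\eta:=\partial_1\Psi$, so that $\eta=1$ on $B$, and let $\ell_j(g):=\int g(x)\eta(2^{-j}x)\,dx$. After an integration by parts, $2^{-j(n+1)}|\ell_j(g)|$ is bounded on $B_j$ by the non-tangential maximal function of $\partial_1g$ built on $\Psi(-\,\cdot)$. Therefore
\begin{equation}\label{low}
\sum_{j\ge0}\sigma_j|\ell_j(g)|^p\ls\|\nabla g\|^p_{H^p_w}.
\end{equation}

\emph{Step 3: comparison of $\ell_j(g)$ with $\beta$.} Lemma \ref{davies} with $\phi=\nu_0|x|$ and the Cauchy--Schwarz inequality give $\int_{|x|\ge2^j}|Wf|\,dx\ls e^{-c2^j}$. Next, $Wm_R(L)$ is $R^{-2}(I+L)^{-1}$ times a fixed linear combination of operators $Q^k_{\sqrt2R}$. So Lemma \ref{davies} with $\phi=2^{-J}|x|$ gives
\[
\|Wm_R(L)f^J\|_{L^1}\ls R^{-2}\|f^J\|\left(\int e^{-2\phi}w^{-1}dx\right)^{1/2}\ls R^{-2}2^{-Jn}\big[w(B_J)\,w^{-1}(B_J)\big]^{1/2}\ls R^{-2}.
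\]
Thus $\beta\le|\ell_j(g)|+Ce^{-c2^j}+CR^{-2}$ for every $j$. Take $p$-th powers, multiply by $\sigma_j$ and sum over $j\le J$. By \eqref{up} and \eqref{low},
\[
\beta^pS_J\ls R^{2n}+R^{-2p}S_J .
\]
Letting $J\to\infty$, we get $\beta^p\ls R^{2n}/\Sigma(B)+R^{-2p}$. Choose $R=[\Sigma(B)]^{1/(2n+2p)}$, or let $R\to\infty$ if $\Sigma(B)=\infty$.
\end{proof}

\begin{lem}\label{compact}
There is $c_0>0$ with the following property. For every $\tau\in(0,\frac12]$ there is $K<\infty$ such that $w(\tau B)\ge c_0\tau^nw(B)$ for all balls $B$ with $\Sigma(B)>K$.
\end{lem}

\begin{proof}
Take any sequence of balls along which $\Sigma\to\infty$, and normalize each of them. We obtain weights $w_k$, matrices $A_k$ and, from Lemma \ref{almost}, functions $U_k$. Now $B=B(0,1)$. It suffices to show that, along a subsequence, $\lim w_k(\tau B)\ge2c_0\tau^n$, with $c_0$ independent of $\tau$ and of the sequence.

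\emph{Step 1: passing to the limit.} Put $V_k:=A_k^*\nabla U_k$. By ellipticity,
\begin{equation}\label{ell}
\Re(\nabla U_k\cdot\overline{V_k})\gtrsim w_k|\nabla U_k|^2+w_k^{-1}|V_k|^2 .
\end{equation}
By the reverse H\"older inequality, $\{w_k\}$ and $\{w_k^{-1}\}$ are locally uniformly integrable. For measurable $E\subset B$, H\"older's inequality and \eqref{sob} give
\begin{gather*}
\int_E(|U_k|+|\nabla U_k|)\ls[w_k^{-1}(E)]^{\frac12},\qquad\int_E(|V_k|+|U_k|w_k)\ls[w_k(E)]^{\frac12},\\
\int_E|U_k||V_k|\ls[w_k(E)]^{\frac12-\frac1{q_0}} .
\end{gather*}
So these families are uniformly integrable as well. Pass to a subsequence such that:
\begin{itemize}
\item $w_k\rightharpoonup v$ and $w_k^{-1}\rightharpoonup v'$ weakly in $L^1_{\rm loc}(\rn)$;
\item $U_k\to U$ in $L^1(B)$ and almost everywhere, by Rellich's theorem;
\item $\nabla U_k\rightharpoonup\nabla U$ and $V_k\rightharpoonup V$ weakly in $L^1(B)$.
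\end{itemize}
By Egorov's theorem, also $U_kw_k\rightharpoonup Uv$ and $U_k\overline{V_k}\rightharpoonup U\overline V$ weakly in $L^1(B)$. The product of the averages of $v$ and $v'$ over any ball lies in $[1,[w]_{A_2}]$. Hence $1\le vv'\le[w]_{A_2}$ almost everywhere, and $[v]_{A_2}\le[w]_{A_2}$. Lemma \ref{almost} yields
\[
U=1/v\quad\text{and}\quad\dv V=0\quad\text{in }B .
\]
In particular, $U$ is real and belongs to $L^2(v,B)$.

\emph{Step 2: a real equation for $U$.} Let $0\le\eta\in C_c^\infty(B)$. Lemma \ref{almost} with $f=\eta U_k$ gives
\[
\lim_{k\to\infty}\int\eta\,\Re(\nabla U_k\cdot\overline{V_k})\,dx=-\int U\,\nabla\eta\cdot\Re V\,dx .
\]
The function $(\xi,s)\mapsto|\xi|^2/s$ is convex. So \eqref{ell} and weak lower semicontinuity give
\[
\int\eta\,\big(v|\nabla U|^2+v^{-1}|V|^2\big)\,dx\ls-\int U\,\nabla\eta\cdot\Re V\,dx .
\]
Thus $\nabla U\in L^2_{\rm loc}(v,B)$ and $V\in L^2_{\rm loc}(v^{-1},B)$, and we may test $\dv V=0$ with $\eta U$. The right-hand side then becomes $\int\eta\,\nabla U\cdot\Re V\,dx$. Put $\xi:=\nabla U$ and $\zeta:=\Re V/v$. Since $\eta$ is arbitrary,
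\[
\xi\cdot\zeta\gtrsim|\xi|^2+|\zeta|^2\quad\text{almost everywhere in }B .
\]
Define
\[
\widetilde A:=v\left(I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{\zeta\otimes\zeta}{\xi\cdot\zeta}\right)\quad\text{where }\xi\ne0,\qquad\widetilde A:=vI\quad\text{elsewhere}.
\]
The matrix in parentheses is real, symmetric and positive definite. It is uniformly so, because $(\xi,\zeta)/|\xi|$ stays in a compact set on which $\xi\cdot\zeta>0$. Moreover, $\widetilde A\nabla U=\Re V$. Hence $\dv(\widetilde A\nabla U)=0$ in $B$.

We have $v(B)=1$ and $\int_BU^2v=\int_Bv^{-1}\ls1$. Local boundedness for real equations gives $1/v=U\le C$ on $B/2$, where $C$ depends only on $n$, $\lambda$, $\Lambda$ and $[w]_{A_2}$. Therefore $\lim w_k(\tau B)=v(\tau B)\ge C^{-1}|B|\tau^n$.
\end{proof}

\begin{prop}\label{weight}
Assume \eqref{coin}. If $p>\frac n{n+1}$, then $D_w<p(n+1)$. If $p\le\frac n{n+1}$, then $D_w=n$. If $\int w(x)(1+|x|)^{-p(n+1)}dx=\infty$, then $w$ is constant.
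\end{prop}

\begin{proof}
Let $s>n$ and $s\ge p(n+1)$. The first two assertions follow once we show that $D_w<s$. Choose $\tau=2^{-l}$, $l\ge1$, with $c_0\tau^n\ge2\tau^s$, and let $K$ be as in Lemma \ref{compact}. Given a ball $B$, put $t_i:=2^{-ils}w(B_{il})$. Since $\Sigma_s\le\Sigma$, for each $i\ge1$ either $\Sigma_s(B_{il})\le K$ or $t_i\le t_{i-1}/2$.

Let $i_0\in[1,\infty]$ be the first index for which the former holds. Then $t_i\le2^{-i}t_0$ for $i<i_0$. If $i_0$ is finite, then $\sum_{i\ge i_0}t_i\le Kt_{i_0}\ls t_{i_0-1}\le t_0$. Hence $\Sigma_s(B)\ls t_0^{-1}\sum_it_i\ls1$, uniformly in $B$. Lemma \ref{datko}(ii) gives $D_w<s$.

If the integral in the last assertion diverges, then $\Sigma(B)=\infty$ for every $B$. By Lemma \ref{almost}, $1/w$ is then an entire weak solution of $\dv(A^*\nabla u)=0$. Taking real parts, we see that it is a positive entire solution of a real degenerate elliptic equation. So it is constant.
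\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that the spaces coincide for $p$. If $p>\frac n{n+1}$, then $p(n+1)>D_w$ by Proposition \ref{weight}. Lemma \ref{atoms}(i) with $N=0$ and Proposition \ref{nec} then give $p>\rho(L)$, so that $p>p_c$.

Thus $p\le p_c$ forces $p\le\frac n{n+1}$, and hence $D_w=n$. By Lemma \ref{atoms}(ii), $(\mathrm{RR}_{p_1})$ holds for every $p_1\in(\frac n{n+1},1]$. As before, this gives $p_1>\rho(L)$. Therefore $p_c=\frac n{n+1}$. The remaining assertion is contained in Proposition \ref{weight}.
\end{proof}

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}\label{s5}

Write $D:=D_w$. Since $\kappa_p(B)\|u\|_B=r_B[w(B)]^{1-1/p}\av u_B$, we have the following criterion. If $\gamma\in[0,1)$ and $\av u_B\ls(r_{B'}/r_B)^\gamma\av u_{B'}$ for all concentric $B\subset B'$ and all solutions $u$ in $B'$, then
\begin{equation}\label{crit}
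\rho(L)\le\frac D{D+1-\gamma}.
\end{equation}

\begin{proof}[Proofs of Corollaries \ref{cor1} and \ref{cor2}(i)]
For real $A$ we may take $\gamma=0$. Then $\rho(L)\le\frac D{D+1}\le\frac D{n+1}$.

Now let $A$ be complex and $D\le4$; for $D>4$, Corollary \ref{cor2}(i) is vacuous. We use Widman's hole-filling argument. Let $u$ be a solution in $4B$. Apply \eqref{cacc} to $u$ minus a constant, and chain the Poincar\'e inequality around the annulus $2B\setminus B$. This gives $\|\nabla u\|_{B/2}\ls\|\nabla u\|_{4B\setminus(B/2)}$, and so $\|\nabla u\|_{B/2}\le\vartheta\|\nabla u\|_{4B}$ with a fixed $\vartheta<1$. By iteration, there is $\sigma>0$ such that every solution in $B_J$ satisfies
\[
\|\nabla u\|_{B_j}\ls2^{(j-J)\sigma}r_J^{-1}\|u\|_{B_J},\qquad j<J.
\]
For $s>D$, the Poincar\'e inequality now gives
\[
\av u_B\ls\av u_{B_J}+\sum_{j=0}^{J-1}r_j\av{\nabla u}_{B_j}\ls\av u_{B_J}\sum_{j=0}^J2^{(J-j)(\frac s2-1-\sigma)}.
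\]
So every $\gamma>\max\{0,\frac D2-1-\sigma\}$ is admissible. By \eqref{crit},
\[
\rho(L)\le\max\left\{\frac D{D+1},\ \frac{2D}{D+4+2\sigma}\right\}.
\]
With Theorem \ref{main}(i), this proves Corollary \ref{cor2}(i). If $n=2$, then $2\le D<4$ and both numbers are at most $D/3$. This completes the proof of Corollary \ref{cor1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}(ii)]
Choose $\gamma\in(0,\frac D2-1)$ with $\frac D{D+1-\gamma}>p$, and put $z:=-\gamma+i$. The number $z(z+D-2)$ has imaginary part $D-2-2\gamma>0$. So there is $\zeta$ with $\Re\zeta>0$ and $(n-1)\zeta^2=z(z+D-2)$. With $e:=x/|x|$, define the elliptic matrix $A$ by
\[
A^*:=w\,\big[\zeta^{-1}e\otimes e+\zeta(I-e\otimes e)\big],
\]
and let $u(x):=x_1|x|^{z-1}$. In polar coordinates, for $x\ne0$,
\[
w^{-1}\dv(A^*\nabla u)=|x|^{-2}\big[\zeta^{-1}z(z+D-2)-\zeta(n-1)\big]u=0 .
\]
Since $\gamma<\frac D2-1$, both $u$ and $\nabla u$ lie in $L^2_{\rm loc}(w)$. The flux through the sphere $\{|x|=r\}$ is $O(r^{D-2-\gamma})$, which tends to $0$ with $r$. So $u$, cut off far away, is a solution in any given ball.

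As $\av u_{B(0,r)}\sim r^{-\gamma}$, condition $(\mathrm G_q)$ requires $1+D(1-\frac1q)-\gamma\ge0$. Hence $\rho(L)\ge\frac D{D+1-\gamma}>\max\{p,\frac n{n+1}\}$, and Theorem \ref{main}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}(iii)]
By \cite[Section 2]{HMM11}, there are elliptic operators $L_0$ on $\rr^3$ with $p_-(L_0)$ arbitrarily close to $\frac65$. Let $L:=L_0-\Delta_y$ on $\rr^3_x\times\rr^{n-3}_y$. Then $e^{-tL}=e^{-tL_0}\otimes e^{t\Delta_y}$, so $p_-(L)\ge p_-(L_0)$. We can therefore arrange that $\frac1{p_-(L)}<1-\frac1{2n}$ if $n\ge4$, and that $\frac1{p_-(L)}<1-\frac1n$ if $n\ge7$. These are the stated lower bounds for $\frac{np_-(L)}{n+p_-(L)}$.

Let $u$ be a solution in a ball $B'$, rescaled to have radius $1$. The coefficients do not depend on $y$. By difference quotients and \eqref{cacc}, every $y$-derivative of $u$ is bounded in $W^{1,2}(B'/2)$ by a multiple of $\|u\|_{B'}$. The Sobolev embeddings in $y$ and in $x$ then bound $u$ in $L^\infty_yL^6_x$ near the center of $B'$. H\"older's inequality gives $\av u_B\ls r_B^{-1/2}\av u_{B'}$ for concentric $B\subset B'$. By \eqref{crit}, $p_c\le\frac{2n}{2n+1}$.
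\end{proof}

\section{Proof of Theorem \ref{small}}\label{s6}

Here $w\equiv1$, so $\kappa(B)\|u\|_B=c\,r_B^{-\alpha}\av u_B$. Put $N:=\lfloor\alpha\rfloor+1=\lfloor n(\frac1p-1)\rfloor$. Then $p(n+1+N)>n$, and $(p,N)$-atoms are orthogonal to $\mathcal P$. By Lemma \ref{atoms}(i), $(\mathrm{RR}_p)$ is equivalent to the bound $[f]_p\ls1$ on these atoms. Polynomials are cut off far away when they are used as solutions in a ball.

\begin{proof}[Proof of sufficiency]
We first prove $(\mathrm R_p)$. The function $f$ in \eqref{mol} is orthogonal to $\mathcal P$. For constant coefficients, this is because the symbol of $Q^M_t$ vanishes to order $2M$ at the origin. In case (i), we have $Q^M_tF_t=Lb$, where $b$, $\nabla b$ and $Lb$ decay exponentially by Lemma \ref{davies}. So $\int Lb\,\bar P\,dx=\int A\nabla b\cdot\overline{\nabla P}\,dx=0$ for $P\in\mathcal P$. It follows that the moments of $\nabla f$ of order at most $N$ vanish. By \eqref{mol2}, $\nabla f$ is a bounded multiple of an $H^p$ molecule \cite{TW80}. This proves $(\mathrm R_p)$.

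For constant coefficients, $Q_t^{1/2}h=\Phi_t*\nabla L^{-1/2}h$, where $\Phi$ is a vector of Schwartz functions with integral zero. So $(\mathrm{RR}_p)$ follows from the area function estimate in $H^p$ and Lemma \ref{calc}.

It remains to prove $(\mathrm{RR}_p)$ in case (i). We may assume that $\alpha+\ve<2$. Summing the differences of the best approximating polynomials on the balls $B_j$, we deduce from \eqref{camp} that $\av u_B\ls\av u_{B'}$ for solutions. Hence $\rho(L)\le\frac n{n+1}$ by \eqref{crit}. Lemma \ref{morrey}, with exponents close to $\frac n{n+1}$, gives for every $\delta>0$ and all sufficiently regular $v$
\[
\av v_{B_j}\ls2^{(J-j)\delta}\sum_{k=0}^Mr_J^{2k}\av{(L^*)^kv}_{B_J},\qquad0\le j\le J.
\]
On the other hand, \eqref{tele} and \eqref{camp} give
\[
\inf_{P\in\mathcal P}\av{u-P}_B\ls\sum_{j=0}^J2^{-j(\alpha+\ve)}r_j^2\av{L^*u}_{B_j}+2^{-J(\alpha+\ve)}\av u_{B_J}.
\]
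Combine the two estimates, with $v=L^*u$ and $\delta<2-\alpha-\ve$. We obtain the conclusion of Lemma \ref{morrey}, with $\inf_{P\in\mathcal P}\|u-P\|_B$ on the left and $M+1$ in place of $M$. Since $(f,u)=(f,u-P)$ for a $(p,N)$-atom $f$, the proof of Proposition \ref{suff} now applies to such atoms without change.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that the spaces coincide. By Theorem \ref{main}(ii), $\rho(L)\le\frac n{n+1}$.

\emph{Step 1: polynomials.} Let $f\in C_c^\infty(\rn)$, let $P\in\mathcal P$ have degree $d$, and put $\pi(s):=\int e^{-sL}f\,\bar P\,dx$. By Lemma \ref{davies}, $\pi$ is smooth on $(0,\infty)$.

For every $R>0$, Lemma \ref{local} and $(\mathrm R_p)$ show that $\nabla(f-m_R(L)f)\in H^p$. This function decays exponentially in the $L^2$ sense, so its moments of order at most $N$ vanish \cite[Chapter III]{St93}. Hence $\int(f-m_R(L)f)\bar P\,dx=0$. Differentiating in $R$, we get $\pi^{(M+1)}\equiv0$. Thus $\pi$ is a polynomial.

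Now apply \eqref{decay} with exponents close to $\frac n{n+1}$. For $k\ge1$ and every $\delta>0$, it gives $\pi^{(k)}(t^2)=O(t^{d-2k+\delta})$ as $t\to\infty$. Therefore
\begin{equation}\label{poly}
\pi^{(k)}\equiv0\quad\text{whenever }2k>d .
\end{equation}
As $s\to0$, we have $\nabla e^{-sL}f\to\nabla f$ in $L^2$. With \eqref{gaff}, this gives $\pi'(0^+)=-\int A\nabla f\cdot\overline{\nabla P}\,dx$. So \eqref{poly} shows that $L^*P=0$ for all $P\in\mathcal P$ of degree at most $1$.

\emph{Step 2: the case $\alpha<2$.} By Step 1, all elements of $\mathcal P$ are solutions. Repeat the proof of Proposition \ref{nec} with
\[
y_j:=\kappa_j\inf_{P\in\mathcal P}\|u-P\|_{B_j},\qquad f:=c\,\kappa_{i+1}\frac{\eta^2(u-P_i)}{\|\eta(u-P_i)\|},
\]
where $P_i\in\mathcal P$ minimizes $\|\eta(u-P)\|$. Then $f$ is a $(p,N)$-atom, so $[f]_p\ls1$. Also $(f,u-P)\gtrsim y_i$ for every $P\in\mathcal P$. Lemmas \ref{pair} and \ref{datko}(i) give $y_0\ls2^{-J\ve}y_J$, which implies \eqref{camp}.

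\emph{Step 3: the case $\alpha\ge2$.} Step 2 uses only $(\mathrm{RR}_p)$ and the fact that $\mathcal P$ consists of solutions. By Lemma \ref{atoms}(ii), it applies with the exponent $\frac n{n+1}$. So \eqref{camp} holds with $\alpha=0$.

Let $P=x_ix_j$. Define $Q_t^*P$ as the local limit of $Q_t^*(P\chi_{B(0,l)})$, which exists by Lemma \ref{davies}. By \eqref{poly}, $\pi'$ is constant. Hence $g:=L^*P$ equals $t^{-2}Q_t^*P$ for every $t>0$, and $L^*g=0$. Lemma \ref{davies} gives $\av g_{B(0,t)}\ls1$ for all $t$. Letting $r_{B'}\to\infty$ in \eqref{camp} with $\alpha=0$, we see that $g$ is constant.

By Step 1, the columns of $A^*$ are divergence free. So $g=-(A^*_{ij}+A^*_{ji})$, and the symmetric part of $A^*$ is constant. The antisymmetric part then has divergence free columns, and it contributes nothing to the form. Thus $L$ has constant coefficients.
\end{proof}

\begin{thebibliography}{99}\small

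\bibitem{Au96} P. Auscher, Regularity theorems and heat kernel for elliptic operators, J. London Math. Soc. (2) 54 (1996), 284--296.

\bibitem{AE23} P. Auscher and M. Egert, Boundary Value Problems and Hardy Spaces for Elliptic Systems with Block Structure, Birkh\"auser, 2023; arXiv:2012.02448.

\bibitem{CYY13} J. Cao, D. Yang and S. Yang, Endpoint boundedness of Riesz transforms on Hardy spaces associated with operators, Rev. Mat. Complut. 26 (2013), 99--114; arXiv:1107.5097.

\bibitem{CMR18} D. Cruz-Uribe, J. M. Martell and C. Rios, On the Kato problem and extensions for degenerate elliptic operators, Anal. PDE 11 (2018), 609--660.

\bibitem{CR15} D. Cruz-Uribe and C. Rios, The Kato problem for operators with weighted ellipticity, Trans. Amer. Math. Soc. 367 (2015), 4727--4756.

\bibitem{Da70} R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, J. Math. Anal. Appl. 32 (1970), 610--616.

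\bibitem{FKS82} E. B. Fabes, C. E. Kenig and R. P. Serapioni, The local regularity of solutions of degenerate elliptic equations, Comm. Partial Differential Equations 7 (1982), 77--116.

\bibitem{Fr08} J. Frehse, An irregular complex valued solution to a scalar uniformly elliptic equation, Calc. Var. Partial Differential Equations 33 (2008), 263--266.

\bibitem{HKM93} J. Heinonen, T. Kilpel\"ainen and O. Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations, Oxford University Press, 1993.

\bibitem{HMM11} S. Hofmann, S. Mayboroda and A. McIntosh, Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 44 (2011), 723--800.

\bibitem{LYYY22} X. Lin, D. Yang, S. Yang and W. Yuan, Maximal function and Riesz transform characterizations of Hardy spaces associated with homogeneous higher order elliptic operators and ball quasi-Banach function spaces, arXiv:2207.03660.

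\bibitem{LY07} Z. Lou and S. Yang, An atomic decomposition for the Hardy--Sobolev space, Taiwanese J. Math. 11 (2007), 1167--1176.

\bibitem{Ma10} S. Mayboroda, The connections between Dirichlet, regularity and Neumann problems for second order elliptic operators with complex bounded measurable coefficients, Adv. Math. 225 (2010), 1786--1819.

\bibitem{MT97} F. Murat and L. Tartar, $H$-convergence, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 21--43.

\bibitem{Pr17} C. Prisuelos-Arribas, Weighted Hardy spaces associated with elliptic operators. Part III: Characterizations of $H^p_L(w)$ and the weighted Hardy space associated with the Riesz transform, arXiv:1702.04648.

\bibitem{Ru07} E. Russ, The atomic decomposition for tent spaces on spaces of homogeneous type, Proc. Centre Math. Appl. Austral. Nat. Univ. 42 (2007), 125--135.

\bibitem{St93} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.

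\bibitem{ST89} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{TW80} M. H. Taibleson and G. Weiss, The molecular characterization of certain Hardy spaces, Ast\'erisque 77 (1980), 67--149.

\bibitem{YZ16} D. Yang and J. Zhang, Riesz transform characterizations of Hardy spaces associated to degenerate elliptic operators, Integral Equations Operator Theory 84 (2016), 183--216; cited from arXiv:1509.05479.

\bibitem{YZ17} D. Yang and J. Zhang, Weighted $L^p$ estimates of Kato square roots associated to degenerate elliptic operators, Publ. Mat. 61 (2017), 395--444; cited from arXiv:1509.05478.

\bibitem{ZCJY15} J. Zhang, J. Cao, R. Jiang and D. Yang, Non-tangential maximal function characterizations of Hardy spaces associated with degenerate elliptic operators, Canad. J. Math. 67 (2015), 1161--1200.

\end{thebibliography}

\end{document}
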